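\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Po{\operatorname{Po}}
\newcommand\cA{\mathcal A}
\newcommand\cU{\mathcal U}
\newcommand\Tn{\mathcal T_n}
\newcommand\Tl{\widetilde{\mathcal T}_\lambda}
\newcommand\Tp[1]{\widetilde{\mathcal T}_{#1}}
\newcommand\gl{\lambda}
\newcommand\ga{\alpha}
\newcommand\gf{\varphi}
\newcommand\hs{\widehat\sigma}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\approxd{\overset{\mathrm d}{\approx}}
\newcommand\ind[1]{\boldsymbol1\{#1\}}
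\newcommand\norm[1]{\|#1\|}
\newcommand\sE{\mathsf E}
\newcommand\sV{\mathsf V}
\newcommand\sC{\mathsf C}
\newcommand\sX{\mathsf X}
\newcommand\pmin{p_{\min}}
\newcommand\step[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[The central limit theorem for tries]
{A short proof of the central limit theorem for additive functionals of tries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janson proved that an additive functional of a random trie is asymptotically
normal, with all moments and with an explicit, possibly oscillating, variance,
provided it is the difference of two increasing additive functionals with
bounded toll functions. We give a short proof from textbook results, for both a
fixed and a Poisson number of strings. The proof does not use monotonicity, so
the theorem holds for every bounded toll function.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

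Build a trie from independent infinite strings with i.i.d.\ letters, the number
of strings being either a given integer $n$ (the \emph{fixed $n$ model}) or a
Poisson variable (the \emph{Poisson model}). An additive functional is obtained
by summing a toll function over all fringe trees of the trie; the definitions
are in Section~\ref{S:prel}.

Asymptotic normality of the size of a trie goes back to Jacquet and R\'egnier
\cite{JR}. Further functionals have been treated by martingales
\cite{Schachinger} and by the contraction method \cite{NR,FL}, and variances
have been analysed by Mellin transforms \cite{FHZ}. Janson
\cite[Theorem~3.9]{Janson} proved a general central limit theorem in which the
toll function may depend on the entire fringe tree. He assumes that the
functional is the difference of two increasing additive functionals with
bounded toll functions. Ischebeck \cite{Ischebeck} deduced from it a version
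for Patricia tries. For general split trees, asymptotics of means and laws of
large numbers are given in \cite{HIJ}.

The proof in \cite{Janson} bounds moments by an induction that requires
Pinelis's refinement of Rosenthal's inequality. It obtains the variance by
expanding it as a double series over nodes. It then passes to fixed $n$ by
applying a multivariate limit theorem to the two increasing parts and invoking
Nerman's conditional limit theorem \cite{Nerman}.

We give a proof of the whole theorem (Theorem~\ref{T:main}) that avoids these
steps and assumes only that the toll function is bounded. It has three parts.

\begin{enumerate}
\item\label{p1}
\emph{Moments} (Section~\ref{S:mom}). In the Poisson model the nodes fall into
layers, within each of which the tolls are independent and bounded. The
ordinary Rosenthal inequality then bounds all moments at once. The bounds carry
over to fixed $n$ because each branch at the root has a bounded density with
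respect to its Poisson counterpart, and the root itself contributes $O(1)$.

\item\label{p2}
\emph{Mean and variance} (Section~\ref{S:mean}). Splitting once at the root
gives a renewal equation, for the variance just as for the mean.

\item\label{p3}
\emph{Normality} (Section~\ref{S:clt}). Cut the trie at a depth of order
$\log n$, so small that the part above the cut is deterministically
$O(n^{1/3})$. Lyapunov's theorem applies to the independent parts below the
cut. One Fourier integral then conditions on the number of strings.
\end{enumerate}

The ingredients have earlier sources. The layers in \eqref{p1} are used for the
variance in \cite[Lemma~7.4]{Janson}, and a cut at slowly growing depth
followed by Lyapunov's theorem is the method of \cite[Theorem~5.3]{Janson}.
Comparing densities for a part of a conditioned sample is an old device
\cite{LeCam}; sharp bounds for Poissonization are in \cite[Section~3.2]{DSW}.
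Renewal theory was applied to tries in \cite{MR,JansonRenewal}, and
Lemma~\ref{L:ren} is a variant of \cite[Theorem~5.1]{JansonRenewal}. The
Fourier integral in \eqref{p3} is Bartlett's formula \cite{Bartlett}, a
standard route to conditional limit theorems
\cite{Steck,Holst,JansonCond,KLP}. Our contribution is to show that these
devices together suffice, and in particular that both the distribution and the
moments can be depoissonized directly. No result from these papers is used
without proof; the classical facts that we quote are listed in
Section~\ref{SS:tools}.

\begin{remark}
There are also results for unbounded toll functions in
\cite[Remark~3.8 and Section~5]{Janson}, which we do not treat. Numbers of
results in \cite{Janson} refer to the arXiv version of March 2020.
\end{remark}

\section{Preliminaries}\label{S:prel}

We write $\norm X_r:=(\E|X|^r)^{1/r}$. Positive constants $C$ and $c$ may
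change from line to line. They depend only on the letter probabilities, the
toll function and any parameters shown as subscripts.

\subsection{Strings and tries}

Fix a finite alphabet $\cA$ with $|\cA|\ge2$ and probabilities $p_a>0$,
$a\in\cA$, with sum 1. Put
\[
\pmin:=\min_a p_a,\qquad q:=\max_a p_a<1,\qquad H:=-\sum_a p_a\log p_a .
\]
Let $d$ be the largest positive number such that every $\log p_a$ lies in
$d\mathbb Z$, and let $d:=0$ if there is none. The set of finite strings is
$\cA^*$. For $\ga=a_1\dotsm a_m$, let $|\ga|:=m$ and
$P(\ga):=p_{a_1}\dotsm p_{a_m}$. An \emph{antichain} is a subset of $\cA^*$ in
which no element is a prefix of another. The sum of $P(\ga)$ over an antichain
is at most 1.

Given finitely many distinct infinite strings, let $\nu_\ga$ be the number of
them that begin with $\ga$. Their \emph{trie} $T\subset\cA^*$ has as internal
nodes the $\ga$ with $\nu_\ga\ge2$. Its leaves are the $\ga$ with $\nu_\ga=1$
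that are either the empty string or a child $\beta a$ of an internal node
$\beta$. Thus there is one leaf for each string. No strings give the empty trie
$\emptyset$, and one string gives the one-node trie $\bullet$. The
\emph{fringe tree} at $\ga\in T$ is $T^\ga:=\{\beta:\ga\beta\in T\}$.

Let $\Tn$ be the trie of $n$ independent strings whose letters are i.i.d.\ with
distribution $(p_a)$. Let $\Tl$ be the trie of $N=N_\gl\sim\Po(\gl)$ such
strings, with $N$ independent of the strings. Conditioned on $N=n$, it has the
distribution of $\Tn$.

In the Poisson model, let $N_\ga$ be the number of strings that begin with
$\ga$, and let $T_\ga$ be the trie of these strings after the prefix $\ga$ has
been deleted (the modified fringe tree of \cite{Janson}). Then $T_\ga$ has
$N_\ga$ leaves and is distributed as $\Tp{\gl P(\ga)}$. The tries $T_\ga$
indexed by an antichain are independent.

\subsection{Additive functionals}

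A \emph{toll function} is a real function $\gf$ on tries with
$\gf(\emptyset)=0$. Its \emph{additive functional} is
$\Phi(T):=\sum_{\ga\in T}\gf(T^\ga)$. Throughout, $|\gf|\le B<\infty$, and
\[
\chi:=\gf(\bullet),\qquad
\gf_0(T):=\gf(T)-\chi\ind{T=\bullet},\qquad
\mu(\gl):=\E\Phi(\Tl).
\]
Thus $|\gf_0|\le B$, and $\gf_0$ vanishes on tries with fewer than two leaves.
Each leaf of $\Tl$ has toll $\chi$, and the fringe tree at an internal node
$\ga$ is $T_\ga$. Therefore
\begin{equation}\label{sum}
\Phi(\Tl)=\chi N+\sum_{\ga\in\cA^*}\gf_0(T_\ga).
\end{equation}
Comparing this with the same identity for each $T_\ga$, $|\ga|=m$, we get
\begin{equation}\label{cut}
\Phi(\Tl)=\sum_{|\ga|<m}\gf_0(T_\ga)+\sum_{|\ga|=m}\Phi(T_\ga),\qquad m\ge0.
\end{equation}

\subsection{Mellin transforms and periodic functions}\label{SS:psi}

Let $f$ be continuous on $(0,\infty)$, with
\begin{equation}\label{fbound}
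|f(x)|\le C\min(x^{1/2},x^{3/2}).
\end{equation}
Equivalently, $g(t):=e^{-t}f(e^t)$ is continuous and $|g(t)|\le Ce^{-|t|/2}$.
The Mellin transform $f^*(z):=\int_0^\infty f(x)x^{z-1}\dd x$ then exists on
the line $\operatorname{Re}z=-1$. Define
\begin{equation}\label{psi}
\psi[f](t):=
\begin{cases}
\int_{-\infty}^\infty g(u)\dd u=f^*(-1), & d=0,\\[3pt]
d\sum_{k\in\mathbb Z}g(t-kd), & d>0.
\end{cases}
\end{equation}
If $d>0$, the series converges locally uniformly, so $\psi[f]$ is continuous
and $d$-periodic. Termwise integration shows that its $\ell$th Fourier
coefficient is
$\int g(u)e^{-2\pi\ii\ell u/d}\dd u=f^*(-1-2\pi\ii\ell/d)$.

\subsection{Approximation in distribution}\label{SS:approx}

We say that $X_\gl\approxd Y_\gl$ \emph{with all moments} if
$\E h(X_\gl)-\E h(Y_\gl)\to0$ as $\gl\to\infty$ for every continuous $h$ of at
most polynomial growth. This covers bounded continuous $h$, the powers $x^k$,
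and $|x|^r$ for all real $r>0$. If the distribution of $Y_\gl$ is fixed, we
write $\dto$ instead. The parameter may be restricted to integers.

We use the following criterion. Let $v(\gl)\ge0$ be bounded, and let
$\norm{X_\gl}_r=O(1)$ as $\gl\to\infty$ for every $r$. Suppose that every
sequence $\gl\to\infty$ has a subsequence along which $v(\gl)$ tends to some
$v$ and $X_\gl\dto N(0,v)$. Then $X_\gl\approxd N(0,v(\gl))$ with all moments.
Indeed, by uniform integrability the two expectations have the same limit along
each such subsequence.

\subsection{Classical results}\label{SS:tools}

Besides the continuity theorem for characteristic functions, we use the
following.

\step{Rosenthal's inequality} \cite[Theorem~3.9.1]{Gut}.
For $r\ge2$ and independent centred $Y_j$,
\[
\E\Bigl|\sum Y_j\Bigr|^r\le C_r\sum\E|Y_j|^r+C_r\Bigl(\sum\E Y_j^2\Bigr)^{r/2}.
\]

\step{Lyapunov's theorem} \cite[Section~7.2]{Gut}.
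For a triangular array with independent centred entries $Y_j$ in each row, if
$\sum\E Y_j^2\to v\ge0$ and $\sum\E|Y_j|^3\to0$, then $\sum Y_j\dto N(0,v)$.

\step{Stirling's formula}, in the form
\begin{equation}\label{stirling}
\P(\Po(n)=n)\sim(2\pi n)^{-1/2},\qquad
\max_j\P(\Po(x)=j)\le Cx^{-1/2}\quad(x>0).
\end{equation}

\step{The renewal theorem} \cite[Section~XI.1]{Feller}.
Let $(S_m)_{m\ge0}$, $S_0=0$, be a random walk with positive steps of finite
mean $H$ and span $d$ (with $d=0$ in the non-arithmetic case), and let
$\cU:=\sum_m\P(S_m\in\cdot)$. Then $\sup_x\cU([x,x+1])<\infty$. If $d>0$, then
$\cU(\{kd\})\to d/H$ as $k\to\infty$. If $d=0$, then
$\int g(t-x)\,\cU(\mathrm dx)\to H^{-1}\int g$ as $t\to\infty$, for every
directly Riemann integrable $g$ supported on a half-line $[-A,\infty)$.

\section{A central limit theorem}\label{S:main}

We state the results here and prove them in Sections~\ref{S:mom}--\ref{S:clt}.
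Define
\begin{align*}
f_\sE(\gl)&:=\E\gf_0(\Tl),\\
f_\sV(\gl)&:=2\Cov\bigl(\gf_0(\Tl),\Phi(\Tl)\bigr)-\Var\gf_0(\Tl),\\
f_\sC(\gl)&:=\Cov\bigl(\gf_0(\Tl),N\bigr).
\end{align*}

\begin{remark}
These are the functions of \cite[Theorem~3.1]{Janson}. To see this, evaluate
all functionals at $\Tl$ and put $I:=\ind{N=1}$. Then $\gf_0=\gf-\chi I$,
$\E I=\gl e^{-\gl}$, $IN=I$ and $I(\Phi-\gf)=0$. Expanding gives the formulas
stated there:
\begin{align*}
f_\sE(\gl)&=\E\gf-\chi\gl e^{-\gl},\qquad
f_\sC(\gl)=\Cov(\gf,N)+\chi\gl(\gl-1)e^{-\gl},\\
f_\sV(\gl)&=2\Cov(\gf,\Phi)-\Var\gf+2\chi\gl e^{-\gl}(\E\Phi-\E\gf)
-\chi^2\gl e^{-\gl}(1-\gl e^{-\gl}).
\end{align*}
\end{remark}

The first theorem identifies the means and variances in the Poisson model. It
is the bounded case of the asymptotics in \cite[Theorem~3.1]{Janson}.

\begin{theorem}\label{T:mean}
Let $\gf$ be a bounded toll function. For $\sX=\sE,\sV,\sC$, the function
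$f_\sX$ is continuous and satisfies \eqref{fbound}. With
$\psi_\sX:=\psi[f_\sX]$, as $\gl\to\infty$,
\begin{align}
\gl^{-1}\E\Phi(\Tl)&=\chi+H^{-1}\psi_\sE(\log\gl)+o(1),\label{mE}\\
\gl^{-1}\Var\Phi(\Tl)&=\chi^2+H^{-1}\psi_\sV(\log\gl)+o(1),\label{mV}\\
\gl^{-1}\Cov\bigl(\Phi(\Tl),N\bigr)&=\chi+H^{-1}\psi_\sC(\log\gl)+o(1).
\label{mC}
\end{align}
\end{theorem}

Put
\begin{align}
\sigma^2(\gl)&:=\chi^2+H^{-1}\psi_\sV(\log\gl),\qquad
\gamma(\gl):=\chi+H^{-1}\psi_\sC(\log\gl),\label{sigma}\\
\hs^2(\gl)&:=\sigma^2(\gl)-\gamma(\gl)^2\notag\\
&\phantom{:}=H^{-1}\psi_\sV(\log\gl)-H^{-2}\psi_\sC(\log\gl)^2
-2\chi H^{-1}\psi_\sC(\log\gl).\label{hsigma}
\end{align}
By \eqref{mV}, \eqref{mC} and the Cauchy--Schwarz inequality,
$\hs^2(\gl)\ge-o(1)$. Since $\hs^2$ is constant or periodic in $\log\gl$, it
follows that $0\le\hs^2\le\sigma^2$.

The main theorem is \cite[Theorem~3.9]{Janson} with the monotonicity assumption
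removed.

\begin{theorem}\label{T:main}
Let $\gf$ be a bounded toll function and $\Phi$ its additive functional. The
following hold as $\gl\to\infty$ and $n\to\infty$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item
If $d=0$, then, with all moments,
\[
\frac{\Phi(\Tl)-\E\Phi(\Tl)}{\sqrt\gl}\dto N(0,\sigma^2),\qquad
\frac{\Phi(\Tn)-\E\Phi(\Tn)}{\sqrt n}\dto N(0,\hs^2),
\]
where $\sigma^2=\chi^2+H^{-1}f_\sV^*(-1)$ and
\[
\hs^2=H^{-1}f_\sV^*(-1)-H^{-2}f_\sC^*(-1)^2-2\chi H^{-1}f_\sC^*(-1).
\]
\item
For every $d\ge0$, with all moments,
\begin{align}
\frac{\Phi(\Tl)-\E\Phi(\Tl)}{\sqrt\gl}&\approxd N\bigl(0,\sigma^2(\gl)\bigr),
\label{cltP}\\
\frac{\Phi(\Tn)-\E\Phi(\Tn)}{\sqrt n}&\approxd N\bigl(0,\hs^2(n)\bigr).
\label{cltn}
\end{align}
\item
$\E\Phi(\Tn)=\E\Phi(\Tp n)+o(\sqrt n)$, and $\E\Phi(\Tp n)$ may be used as the
centring for $\Phi(\Tn)$ in \textup{(i)} and \textup{(ii)}.
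\item
If\/ $\liminf_{n\to\infty}\Var\Phi(\Tn)/n>0$, then, with all moments,
\[
\frac{\Phi(\Tl)-\E\Phi(\Tl)}{\sqrt{\Var\Phi(\Tl)}}\dto N(0,1),\qquad
\frac{\Phi(\Tn)-\E\Phi(\Tn)}{\sqrt{\Var\Phi(\Tn)}}\dto N(0,1).
\]
\item
The means satisfy
\begin{align*}
\E\Phi(\Tl)&=\gl\bigl(\chi+H^{-1}\psi_\sE(\log\gl)\bigr)+o(\gl),\\
\E\Phi(\Tn)&=n\bigl(\chi+H^{-1}\psi_\sE(\log n)\bigr)+o(n).
\end{align*}
\end{enumerate}
\end{theorem}

A functional is \emph{increasing} if its value on a trie is at most its value
on any trie containing it. The next example, which is not needed for the
proofs, shows that the assumption we have removed is a real restriction.

\begin{example}
Let $\gf(T)$ be the indicator that $T$ has an odd number of leaves. Suppose
that $\Phi=\Phi_+-\Phi_-$, where $\Phi_\pm$ are increasing and have bounded
toll functions $\gf_\pm$. Fix a letter $a$ and distinct infinite strings
$\xi_1,\xi_2,\dots$, and for $j\ge2$ let $T_{j,k}$ be the trie of
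$a^k\xi_1,\dots,a^k\xi_j$. It has $k+O_j(1)$ nodes, and
$\Phi(T_{j,k})=k\ind{j\text{ odd}}+O_j(1)$. When $j$ is replaced by $j+1$, the
value $\Phi_+(T_{j,k})$ never decreases, and for even $j$ it increases by at
least $k-O_j(1)$. Hence, for every $J\ge1$,
\[
Jk-O_J(1)\le\Phi_+(T_{2J+1,k})-\Phi_+(T_{2,k})\le2k\sup|\gf_+|+O_J(1).
\]
This is impossible for $J>2\sup|\gf_+|$ and large $k$.
\end{example}

\section{Moment estimates}\label{S:mom}

We begin with the Poisson model.

\begin{lemma}\label{L:mom}
Let $Z:=\Phi(\Tl)-\chi N$. For all $\gl>0$ and $r\ge2$,
\begin{gather}
\E|Z|+\Var Z\le C\gl^2,\label{small}\\
\norm{\Phi(\Tl)-\mu(\gl)}_r+\norm{N-\gl}_r\le C_r(1+\gl)^{1/2}.\label{large}
\end{gather}
\end{lemma}

\begin{proof}
The layers $L_k:=\{\ga:q^{k+1}<P(\ga)\le q^k\}$, $k\ge0$, partition $\cA^*$.
Appending a letter multiplies $P(\ga)$ by at most $q$, so each $L_k$ is an
antichain, and hence $|L_k|\le q^{-k-1}$. Put $x_k:=\gl q^k$. For $\ga\in L_k$
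we have $\P(N_\ga\ge2)\le\min(1,x_k^2)$, so
\[
v_k:=\sum_{\ga\in L_k}\P(N_\ga\ge2)\le q^{-1}\gl\min(x_k^{-1},x_k).
\]
Summing two geometric series (only one if $\gl\le1$) gives, for every
$\theta>0$,
\begin{equation}\label{geo}
\sum_{k\ge0}v_k^\theta\le C_\theta w^\theta,\qquad w:=\min(\gl,\gl^2).
\end{equation}

By \eqref{sum}, $Z=\sum_kZ_k$ with $Z_k:=\sum_{\ga\in L_k}\gf_0(T_\ga)$. The
terms of $Z_k$ are independent, and $|\gf_0(T_\ga)|\le B\ind{N_\ga\ge2}$. Thus
$\E|Z_k|\le Bv_k$, and Rosenthal's inequality gives
$\norm{Z_k-\E Z_k}_r\le C_r(v_k^{1/2}+v_k^{1/r})$. Summing over $k$ with
\eqref{geo}, we find
\[
\E|Z|\le Cw,\qquad \norm{Z-\E Z}_r\le C_r(w^{1/2}+w^{1/r}).
\]
With $r=2$ this proves \eqref{small}. It also proves \eqref{large}, since
$\norm{N-\gl}_r\le C_r(1+\gl)^{1/2}$ by Rosenthal's inequality for
$\lceil\gl\rceil$ independent Poisson variables of mean at most 1.
\end{proof}

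The bound for fixed $n$ follows one branch at a time.

\begin{lemma}\label{L:momn}
For $n\ge1$ and $r\ge2$, we have $\norm{\Phi(\Tn)-\mu(n)}_r\le C_r\sqrt n$.
\end{lemma}

\begin{proof}
Work in the Poisson model with $\gl=n$. For $a\in\cA$, the variable
$N-N_a\sim\Po((1-p_a)n)$ is independent of $T_a$, and $T_a$ determines $N_a$.
By \eqref{stirling}, every function $h\ge0$ therefore satisfies
\begin{equation}\label{density}
\E\bigl[h(T_a)\mid N=n\bigr]
\le\frac{\max_j\P(N-N_a=j)}{\P(N=n)}\,\E h(T_a)\le C\E h(T_a).
\end{equation}
By \eqref{cut} with $m=1$,
\[
|\Phi(\Tp n)-\mu(n)|\le2B+\sum_{a\in\cA}|\Phi(T_a)-\mu(p_an)|.
\]
Take $L^r$ norms conditionally on $N=n$, and bound each term of the sum by
\eqref{density} and \eqref{large}.
\end{proof}

\section{Proof of Theorem~\ref{T:mean}}\label{S:mean}

All three formulas come from one lemma.

\begin{lemma}\label{L:ren}
Let $F$ be continuous on $(0,\infty)$, with $F(\gl)=\kappa\gl+O(\gl^{3/2})$ as
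$\gl\to0$. Suppose that
\[
f(\gl):=F(\gl)-\sum_{a\in\cA}F(p_a\gl)
\]
is $O(\gl^{1/2})$ as $\gl\to\infty$. Then $f$ is continuous and satisfies
\eqref{fbound}, and
\[
F(\gl)/\gl=\kappa+H^{-1}\psi[f](\log\gl)+o(1),\qquad\gl\to\infty.
\]
\end{lemma}

\begin{proof}
The linear terms cancel in $f$, which gives \eqref{fbound}. By iteration,
\[
F(\gl)=\sum_{|\ga|<m}f(\gl P(\ga))+\sum_{|\ga|=m}F(\gl P(\ga)).
\]
For fixed $\gl$ and $m\to\infty$, the last sum is $\kappa\gl+O(q^{m/2})$. Let
$g$ be as in Section~\ref{SS:psi} and $t:=\log\gl$. Let $S_m$ be the random
walk whose step is $-\log p_a$ with probability $p_a$; the steps have mean $H$
and span $d$. Then
\[
\frac{F(\gl)}\gl-\kappa=\sum_{\ga\in\cA^*}P(\ga)g\bigl(t+\log P(\ga)\bigr)
=\sum_{m\ge0}\E g(t-S_m)=\int g(t-x)\,\cU(\mathrm dx).
\]
Recall that $|g(u)|\le Ce^{-|u|/2}$. If $d>0$, the integral differs from
$H^{-1}\psi[f](t)$ by
\[
\sum_{k\in\mathbb Z}\bigl(\cU(\{kd\})-d/H\bigr)g(t-kd).
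\]
This tends to 0 as $t\to\infty$, because the coefficients are bounded and tend
to 0 as $k\to+\infty$. If $d=0$, apply the renewal theorem to the restriction
of $g$ to $[-A,\infty)$, which is directly Riemann integrable. The rest of $g$
contributes $O(e^{-A/2})$ uniformly in $t$, and we let $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mean}]
Abbreviate $\Phi=\Phi(\Tl)$ and $\gf_0=\gf_0(\Tl)$, and let
\[
F_\sE(\gl):=\E\Phi,\qquad F_\sV(\gl):=\Var\Phi,\qquad
F_\sC(\gl):=\Cov(\Phi,N).
\]
Each of $\E\Phi$, $\E\Phi^2$ and $\E[\Phi N]$ is $e^{-\gl}$ times a power
series in $\gl$, which converges absolutely for all $\gl>0$ by
Lemma~\ref{L:mom}. Hence the $F_\sX$ are continuous. Since $\Phi=\chi N+Z$,
\eqref{small} and the Cauchy--Schwarz inequality give
$F_\sX(\gl)=\kappa\gl+O(\gl^{3/2})$ as $\gl\to0$, with
$\kappa=\chi,\chi^2,\chi$ for $\sX=\sE,\sV,\sC$ respectively.

By \eqref{cut} with $m=1$, the pair $(\Phi-\gf_0,N)$ is the sum of the
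independent pairs $(\Phi(T_a),N_a)$, $a\in\cA$. So $\sum_aF_\sX(p_a\gl)$ equals
$\E(\Phi-\gf_0)$, $\Var(\Phi-\gf_0)$ and $\Cov(\Phi-\gf_0,N)$ in the three
cases. In other words,
\[
F_\sX(\gl)-\sum_aF_\sX(p_a\gl)=f_\sX(\gl).
\]
Finally, $f_\sX(\gl)=O(\gl^{1/2})$ as $\gl\to\infty$, by $|\gf_0|\le B$,
\eqref{large} and the Cauchy--Schwarz inequality. Now apply Lemma~\ref{L:ren}.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:clt}

We need an elementary symmetrization inequality. It bounds a joint
characteristic function in terms of one marginal, whatever the dependence.

\begin{lemma}\label{L:chf}
For any real random variables $U$ and $V$ with $\E U^2<\infty$,
\[
\bigl|\E e^{\ii(U+V)}\bigr|^2
\le\exp\Bigl(\Var U-\tfrac12\bigl(1-|\E e^{\ii V}|^2\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Squaring $|\sin\frac v2|\le|\sin\frac{u+v}2|+\frac{|u|}2$ gives
$1-\cos v\le2(1-\cos(u+v))+u^2$. Substitute $(u,v)=(U-U',V-V')$, where
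$(U',V')$ is an independent copy of $(U,V)$, and take expectations. This yields
\[
1-|\E e^{\ii V}|^2\le2\bigl(1-|\E e^{\ii(U+V)}|^2\bigr)+2\Var U.
\]
Rearrange and use $1+x\le e^x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let
\[
X_\gl:=\frac{\Phi(\Tl)-\mu(\gl)}{\sqrt\gl},\qquad
\widehat X_n:=\frac{\Phi(\Tn)-\mu(n)}{\sqrt n}.
\]
In Steps 1--4, $\gl\ge1$ tends to infinity along a sequence for which
$\sigma^2(\gl)\to b$ and $\gamma(\gl)\to\gamma$, for some numbers $b$ and
$\gamma$. Both functions are bounded, so every sequence tending to infinity has
such a subsequence.

\step{Step 1: The cut.}
Let $m$ be the largest integer with $\pmin^{-m}\le\gl^{1/3}$. Then, for some
constant $\delta>0$ and all $\ga$ with $|\ga|=m$,
\begin{equation}\label{m}
|\cA|^m\le\gl^{1/3},\qquad\gl P(\ga)\ge1,\qquad P(\ga)\le q^m\le C\gl^{-\delta}.
\end{equation}
From now on, sums and products over $\ga$ range over $|\ga|=m$, so that
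$\sum_\ga P(\ga)=1$. Define the independent centred pairs
\[
(U_\ga,V_\ga):=\gl^{-1/2}\bigl(\Phi(T_\ga)-\mu(\gl P(\ga)),\;
N_\ga-\gl P(\ga)\bigr),
\]
and their sums $U:=\sum_\ga U_\ga$ and $V:=\sum_\ga V_\ga=(N-\gl)/\sqrt\gl$.
The first sum in \eqref{cut} has fewer than $|\cA|^m$ terms, so we have the
deterministic bound
\begin{equation}\label{top}
|X_\gl-U|\le2B\gl^{-1/6}.
\end{equation}
Moreover, \eqref{large} and \eqref{m} give
\begin{equation}\label{cell}
\norm{U_\ga}_3+\norm{V_\ga}_3\le CP(\ga)^{1/2}.
\end{equation}

\step{Step 2: The Poisson model.}
By \eqref{top}, \eqref{mV} and \eqref{mC}, we have $\Var U\to b$ and
$\Cov(U,V)\to\gamma$, while $\Var V=1$. For fixed real $t$ and $s$,
\eqref{cell} gives
\[
\sum_\ga\E|tU_\ga+sV_\ga|^3\le C_{t,s}\sum_\ga P(\ga)^{3/2}
\le C_{t,s}\,q^{m/2}\to0.
\]
Hence Lyapunov's theorem shows that
\begin{equation}\label{joint}
G_\gl(t,s):=\E e^{\ii(tU+sV)}\to\exp\bigl(-\tfrac12(bt^2+2\gamma ts+s^2)\bigr).
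\end{equation}
Taking $s=0$ and using \eqref{top}, we obtain $X_\gl\dto N(0,b)$.

\step{Step 3: An integrable bound.}
Let $|s|\le\pi\sqrt\gl$. Since $N_\ga$ is Poisson and $1-\cos u\ge u^2/6$ for
$|u|\le\pi$,
\[
|\E e^{\ii sV_\ga}|^2=\exp\bigl(-2\gl P(\ga)(1-\cos(s/\sqrt\gl))\bigr)
\le e^{-P(\ga)s^2/3}.
\]
As $1-e^{-x}\ge\frac12\min(x,1)$ for $x\ge0$, it follows that
\[
1-|\E e^{\ii sV_\ga}|^2\ge\tfrac16\min\bigl(P(\ga)s^2,1\bigr)
\ge\tfrac16P(\ga)\min(s^2,q^{-m}).
\]
Also $q^{-m}\ge c\gl^\delta\ge c|s|^{2\delta}$ by \eqref{m}, and $\Var U\le C$
by \eqref{cell}. Applying Lemma~\ref{L:chf} to each pair $(tU_\ga,sV_\ga)$ and
multiplying over $\ga$, we get
\begin{equation}\label{dom}
|G_\gl(t,s)|\le\exp\bigl(Ct^2-c\min(s^2,|s|^{2\delta})\bigr),
\qquad|s|\le\pi\sqrt\gl.
\end{equation}
The right-hand side does not depend on $\gl$ and is integrable over
$s\in\mathbb R$.

\step{Step 4: The fixed $n$ model.}
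Suppose now that the sequence consists of integers $\gl=n$. The identity
$\ind{N=n}=\frac1{2\pi}\int_{-\pi}^\pi e^{\ii u(N-n)}\dd u$, with
$u=s/\sqrt n$, gives Bartlett's formula
\[
\E\bigl[e^{\ii tU}\mid N=n\bigr]
=\frac1{2\pi\sqrt n\,\P(N=n)}\int_{-\pi\sqrt n}^{\pi\sqrt n}G_n(t,s)\dd s.
\]
By \eqref{stirling}, \eqref{joint}, \eqref{dom} and dominated convergence, this
tends to
\[
\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty
e^{-(bt^2+2\gamma ts+s^2)/2}\dd s=e^{-(b-\gamma^2)t^2/2}.
\]
Given $N=n$, the variable $X_n$ is distributed as $\widehat X_n$, and the bound
\eqref{top} still holds. Thus $\widehat X_n\dto N(0,b-\gamma^2)$, where
$b-\gamma^2=\lim\hs^2(n)$ by \eqref{hsigma}.

\step{Step 5: Conclusion.}
By Lemmas~\ref{L:mom} and~\ref{L:momn}, every moment of $X_\gl$ and of
$\widehat X_n$ is bounded. The criterion in Section~\ref{SS:approx} and Steps 2
and 4 therefore give, now without restriction to subsequences,
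\[
X_\gl\approxd N\bigl(0,\sigma^2(\gl)\bigr),\qquad
\widehat X_n\approxd N\bigl(0,\hs^2(n)\bigr),
\]
with all moments. The first statement is \eqref{cltP}. The second gives
$\E\widehat X_n\to0$, which proves (iii). The same criterion then applies to
$\widehat X_n-\E\widehat X_n$ and gives \eqref{cltn}. This proves (ii), and (i)
is its special case $d=0$. Part (v) follows from \eqref{mE} and (iii).

For (iv), the second moments in (ii) give
\[
\Var X_\gl=\sigma^2(\gl)+o(1),\qquad
\Var\widehat X_n=\Var\Phi(\Tn)/n=\hs^2(n)+o(1).
\]
By assumption, $\hs^2(n)$ is thus bounded away from 0 for large $n$, and so is
$\sigma^2(n)\ge\hs^2(n)$. The same holds for $\sigma^2(\gl)$ for large real
$\gl$, since $\psi_\sV$ is uniformly continuous and
$\log\gl-\log\lfloor\gl\rfloor\to0$. Hence the limiting variances in Steps 2
and 4 are positive. After division by the standard deviations, the centred
variables have bounded moments and converge to $N(0,1)$ along each of the
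sequences considered there. The criterion in Section~\ref{SS:approx} yields
(iv).
\end{proof}

\end{document}
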